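\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}
\title{Two Vulnerable Edges Suffice: Multiple-unicast and Network Error Correction in Unit-capacity Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every multiple-unicast network coding problem reduces to a single-unicast network error correction problem in which all edges have unit capacity, only two edges are vulnerable, and the adversary may jam at most one of the two. The reduction is efficient and preserves feasibility with vanishing error. In earlier reductions the number of vulnerable edges grows with the instance. Two is the least possible number, since with one vulnerable edge the problem is solved by a maximum flow. With three vulnerable edges the target rate can be made an integer, and zero-error feasibility is preserved as well. At integer rates, three is the least possible number.
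\end{abstract}

\section{Introduction}
A source sends a message to a terminal over a network of noiseless channels. Some edges are vulnerable, and an omniscient adversary may replace the signal on one of them. If all edges have unit capacity and all are vulnerable, the capacity is given by the minimum cut \cite{YC}. The problem is much less understood when capacities are unequal \cite{KHEA} or when only some edges are vulnerable. In the latter setting cut-set bounds can fail, and one-shot capacities have been computed for special families of networks \cite{BR,BKR,HKKR}.

Huang, Ho, Langberg and Kliewer \cite{HHLK14} explain this difficulty by a reduction from multiple-unicast network coding that preserves zero-error feasibility. Huang, Langberg and Kliewer \cite{HLK} prove that the same construction preserves feasibility with vanishing error; see also the journal version \cite{HHLK18}. The construction gives each session its own vulnerable edges, and an instance with $k$ sessions and $m$ edges yields $4k+m$ of them. It therefore leaves open the case of a network that is reliable apart from a few suspect edges.

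In this paper we show that this case is already as hard as multiple-unicast. Two vulnerable edges suffice for the vanishing-error model, and three suffice for both models at an integer rate. Every edge has unit capacity, so the saving does not come from merging many vulnerable edges into a large one. We also show that both numbers are optimal. For unit-capacity networks and one jammed edge, the feasibility problem is classified as follows, where ``hard'' means at least as hard as multiple-unicast.
\begin{center}
\begin{tabular}{l|ccc}
vulnerable edges & $\le 1$ & $2$ & $3$\\ \hline
rational rate, vanishing error & flow & hard & hard\\
integer rate, vanishing error & flow & flow & hard\\
integer rate, zero error & flow & flow & hard
\end{tabular}
\end{center}

Our reduction uses the adversary's signal as interference that the network is forced both to carry and to cancel. Several ingredients are borrowed. The checks below adapt the butterfly gadgets that reduce multiple-unicast to two-unicast \cite{KATW} and to two-unicast-Z \cite{FC}. Masking edge signals with a key comes from the reduction to index coding \cite{EEL}. The majority node is as in \cite{HHLK14}, and related uses of a comparison and a reserved symbol appear in \cite{KHEA,BR}. The main new ingredient is a gadget that uses the adversary to make unit-capacity edges behave like an edge of fractional capacity.

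\section{Models}
A network is a finite directed acyclic multigraph. Every edge has unit capacity, so it carries $n$ bits in a code of length $n$. Integer capacities are represented by parallel edges. The signal sent on an edge is an arbitrary function of the signals and messages available at its tail. Logarithms are to base 2, and $a^+=\max(a,0)$.

\subsection{Multiple-unicast Network Coding}
An instance $\cI$ consists of a network $\cN$ with edge set $\cE=\{e_1,\dots,e_m\}$, $m\ge1$, and pairs $(s_i,t_i)$, $i=1,\dots,k$. No terminal is a source. The sources hold independent uniform messages, and $t_i$ requires the message of $s_i$.

Let $\sigma(\ell)$ be the largest probability that all terminals decode correctly, over codes of length $\ell$ with $\ell$-bit messages. Unit rate is \emph{feasible} if $\sup_\ell\sigma(\ell)=1$, and \emph{feasible with zero error} if $\sigma(\ell)=1$ for some $\ell$. It is \emph{asymptotically feasible} if every smaller common rate can be supported with arbitrarily small error probability.

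We have $\sigma(\ell)\ge2^{-k\ell}$, and concatenation gives $\sigma(\ell+\ell')\ge\sigma(\ell)\sigma(\ell')$. Hence the \emph{correct-decoding exponent} exists:
\[
\eta(\cI)=\lim_{\ell\to\infty}\tfrac1\ell\log\tfrac1{\sigma(\ell)}=\inf_\ell\tfrac1\ell\log\tfrac1{\sigma(\ell)}.
\]

\subsection{Single-source Single-terminal Network Error Correction}
An instance $\cI_c$ consists of a network, a source $s$, a terminal $t$ and a set $\mathcal A$ of \emph{vulnerable} edges. An error pattern changes the output of at most one edge of $\mathcal A$. As in \cite{HLK}, a message is \emph{good} for a code if it is decoded correctly under every error pattern, and the error probability is the fraction of messages that are not good.

Let $K(n)$ be the largest number of good messages of a code of length $n$. A rational rate $R$ is \emph{feasible} if for every $\epsilon>0$ there is an $n$, with $nR$ an integer, such that $K(n)\ge(1-\epsilon)2^{nR}$. It is \emph{feasible with zero error} if this holds with $\epsilon=0$. Concatenation gives $K(n+n')\ge K(n)K(n')$, and the capacity is $\mathrm{Cap}(\cI_c)=\lim_n\frac1n\log K(n)$.

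\section{Reduction from Multiple-unicast to Network Error Correction}
Our main results are the following two theorems.

\begin{theorem}\label{two}
Given any multiple-unicast problem $\cI$, one can construct in polynomial time a unit-capacity network error correction problem $\cI_c$ with exactly two vulnerable edges, and a rational number $R$, such that rate $R$ is feasible in $\cI_c$ if and only if unit rate is feasible in $\cI$.
\end{theorem}

\begin{theorem}\label{three}
The same holds with exactly three vulnerable edges and an integer $R$. For this instance, moreover, rate $R$ is feasible with zero error in $\cI_c$ if and only if unit rate is feasible with zero error in $\cI$.
\end{theorem}

We prove the two theorems together. Put $\theta=1$ for Theorem~\ref{two} and $\theta=0$ for Theorem~\ref{three}, and let
\begin{gather*}
L=k+1+2\theta,\qquad \kappa=(L+1)(k+m+1),\\
R=\kappa+1+\theta-\theta/L .
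\end{gather*}

\subsection{The Construction}
The network has a vulnerable edge $x$ from $s$ to a node $o$. The rest of it consists of pipes, a copy of the nodes of $\cN$, checks, and a selector.

\emph{Pipes.} There is a pipe for each $p\in\cP=\{0,\dots,k\}\cup\cE$. It has nodes $a,g,u_1,\dots,u_{L+1},v_1,\dots,v_L$ and these edges:
\begin{itemize}
\item $L$ parallel edges $s\to a$, and $L$ parallel edges $a\to u_j$ for each $j\le L+1$;
\item one \emph{helper} edge $a\to g$, and an edge $g\to v_j$ for each $j\le L$;
\item for each $j\le L$, a \emph{link} $u_j\to v_j$, an edge $v_j\to u_{j+1}$, and an \emph{outlet} $v_j\to t$.
\end{itemize}
An edge \emph{into} the pipe ends at $u_1$, and an edge \emph{from} the pipe starts at $u_{L+1}$.

There is an edge from $o$ into each of the pipes $0,\dots,k$. There is an edge from pipe $0$ to every node of $\cN$, and from pipe $i$ to $s_i$ for $1\le i\le k$. Each edge $e$ of $\cN$ is replaced by an edge from its tail into pipe $e$ and an edge from pipe $e$ to its head.

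\emph{Checks.} There is a check for each $c\in\cC=\{1,\dots,k\}\cup\cE\cup\{*\}$. It has an edge $s\to\alpha_c$, a \emph{link} $\alpha_c\to\beta_c$, an edge $\beta_c\to\gamma_c$ and an \emph{outlet} $\gamma_c\to t$. Its \emph{main inputs} are edges ending at $\alpha_c$, and its \emph{side inputs} are edges ending at $\gamma_c$. They come from the following places.
\begin{center}
\begin{tabular}{l|l|l}
check & main inputs & side inputs\\ \hline
$i\le k$ & pipe $i$ & $t_i$\\
$e_1$ & pipe $0$ & pipes $1,\dots,k,e_1$\\
$e_r$, $r>1$ & $\beta_{e_{r-1}}$ & pipes $1,\dots,k,e_r$\\
$*$ & $\beta_1,\dots,\beta_k,\beta_{e_m}$ & pipes $0,\dots,k$
\end{tabular}
\end{center}

\emph{Selector.} A node $B$ has an edge from $\beta_*$ and $1+\theta$ parallel edges to $t$.
\begin{itemize}
\item If $\theta=0$, there are two vulnerable edges $y_1,y_2$ from $s$ to $B$.
\item If $\theta=1$, there are two more nodes $o'$ and $C$, one vulnerable edge $y:s\to o'$, edges $o'\to B$ and $o'\to C$, two parallel edges $s\to C$, and an edge $f:C\to B$.
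\end{itemize}

No other edge is vulnerable. The network is acyclic and has $O(k^2(k+m))$ edges. The pipes have $\kappa_\cP=L(k+m+1)$ edges from $s$ and equally many outlets. The checks have $\kappa_\cC=k+m+1$ of each, so $\kappa=\kappa_\cP+\kappa_\cC$.

Intuitively, the content of $x$ must reach $B$ through the pipes and checks, because the other route to $B$ may be jammed. But $x$ may be jammed too, and the outlets have little room for the resulting interference. This limits each pipe to $1/L$ units of it, and forces the side inputs of each check to cancel what passes through its link.

Throughout, $n=L\ell$. A \emph{word} is a string of $n$ bits, viewed as $L$ \emph{slots} of $\ell$ bits, numbered $0,\dots,L-1$. We write $Y=(Y_\cP,Y_\cC)$ for the signals sent by $s$ to the pipes and to the checks, and $D=(D_\cP,D_\cC)$ for the signals on their outlets. The parts belonging to pipe $p$ are $Y_p,D_p$, and those belonging to check $c$ are $Y_c,D_c$. Although pipes and checks share some labels, the letter $p$ always refers to a pipe and $c$ to a check. For check $c$, let $Z_c$ be the signal on its link and $W_c$ the tuple of its side inputs.

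\subsection{The Backward Direction}
\begin{lemma}\label{ach}
$K(L\ell)\ge(1-\theta2^{-\ell})\,\sigma(\ell)\,2^{L\ell R}$.
\end{lemma}
\begin{proof}
Fix an optimal code of length $\ell$ for $\cI$, and let $\mathcal X$ be the set of its $\sigma(\ell)2^{k\ell}$ correctly decoded tuples. A message of $\cI_c$ consists of a slot $X_0$, a tuple $(X_1,\dots,X_k)\in\mathcal X$, and $\kappa$ words $Y$. If $\theta=1$ it also contains a slot $J$ and a word $F$ whose last slot is nonzero. The number of messages is as claimed. For $\theta=0$, omit all mention of $J$ and $F$ below.

The source sends on $x$ the word $X=(X_0,\dots,X_k,J,0)$, or $X=(X_0,\dots,X_k)$ if $\theta=0$. Node $o$ reads slots $\tilde X_0,\dots,\tilde X_k,\tilde J$. If $(\tilde X_1,\dots,\tilde X_k)\notin\mathcal X$, it replaces this tuple by a fixed element of $\mathcal X$. Let $\tilde X$ be the resulting word, in the same format as $X$. If $x$ is not jammed then $\tilde X=X$. Node $o$ sends $\tilde X_i$ into pipe $i$, and also sends $\tilde J$ into pipe $0$.

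Each pipe transports one slot $w$ as follows. Write $Y_p=(Y_{p,1},\dots,Y_{p,L})$; every $u_j$ learns $Y_p$ from $a$. Link $j$ carries $Y_{p,j}$ with slot $0$ replaced by $w$. The helper edge carries the $L$ displaced slots. Node $v_j$ forwards the link signal to $u_{j+1}$, restores slot $0$, and sends the result on its outlet. In pipe $0$, the value $\tilde J$ is also added to slot $k+1$ of every link, and the next node $u_{j+1}$ recovers it by subtraction. Thus the outlets carry $Y_p$, except that $\tilde J$ is added to slot $k+1$ of each outlet of pipe $0$.

The nodes of $\cN$ run the code for $\cI$ on $(\tilde X_1,\dots,\tilde X_k)$. They all learn $\tilde X_0$. The tail of $e$ adds $\tilde X_0$ to the signal for $e$ before sending it into pipe $e$, and the head subtracts it. Since the tuple lies in $\mathcal X$, terminal $t_i$ obtains $\tilde X_i$.

Check $i$ adds $\tilde X_i$ to slot $i$ of its word $Y_c$ to form $Z_c$. Check $e_1$ likewise adds $\tilde X_0$ to slot $0$ and $\tilde J$ to slot $k+1$. Every other check adds its main inputs to its word $Y_c$. Each $\beta_c$ forwards $Z_c$.

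Node $\gamma_i$ learns $\tilde X_i$ from $t_i$ and subtracts it. Node $\gamma_e$ computes the unmasked signal of $e$ from $\tilde X_1,\dots,\tilde X_k$, so it learns $\tilde X_0$ and subtracts it. Node $\gamma_*$ subtracts all of $\tilde X$. Consequently
\[
Z_*=\textstyle\sum_cY_c+\tilde X,\qquad D_*=\sum_cY_c .
\]
Each $D_c$ is the sum of $Y_c$ and the words of the checks upstream of $c$, possibly with $\tilde J$ added to slot $k+1$. Hence $D$ and $\tilde J$ determine $Y$. Put $Z^\circ=\sum_cY_c+X$, which is known to the source.

If $\theta=0$, the source sends $Z^\circ$ on $y_1$ and $y_2$. At most one of the three inputs of $B$ differs from $Z^\circ$, so $B$ can forward $Z^\circ$. The terminal finds $X=Z^\circ-D_*$ and then $Y$.

If $\theta=1$, the source sends on $y$ the slots $0,\dots,k+1$ of $Z^\circ$, followed by the last slot of $F$. It gives $C$ this word and $F$. Node $o'$ forwards the output of $y$ to $B$ and $C$.
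\begin{itemize}
\item If $y$ is correct, $C$ sends $F$ with its last slot set to zero. Then $B$ takes the rest of $F$ and the slots of $Z^\circ$ from $y$.
\item Otherwise $C$ sends $F$. Then $B$ sees a nonzero last slot and knows that $x$ is not jammed, so that $Z_*=Z^\circ$.
\end{itemize}
In both cases $B$ learns $F$ and slots $0,\dots,k+1$ of $Z^\circ$. It also learns $\tilde J-J$, which is slot $k+1$ of $Z_*-Z^\circ$. These make up $2L$ slots, and $B$ sends them to $t$. Subtracting $D_*$, the terminal obtains $X$. It then knows $\tilde J$, and hence $Y$.
\end{proof}

\subsection{The Forward Direction}
\begin{lemma}\label{conv}
Let $\Delta=L\ell R-\log K(L\ell)$. Then $\Delta\ge0$ and
\[
\log\frac1{\sigma(\ell)}\le14\Delta+7(k+m)\sqrt\Delta .
\]
\end{lemma}

We need four observations before proving Lemma~\ref{conv}. Fix a code for $\cI_c$ with $K(n)$ good messages, and let $M$ be uniform over them. Then
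\[
H(M)=(\kappa+1+\theta)n-\theta\ell-\Delta .
\]
From now on $Y,D,Z_c,W_c$ denote the signals when $M$ is sent and no error occurs. The first observation contains our only use of the adversary.

\begin{lemma}\label{attack}
We have
\begin{align}
H(Z_*,D)&\ge(\kappa+1)n-\theta\ell-\Delta,\label{a1}\\
I(Y;D)&\ge\kappa n-\theta\ell-\Delta,\label{a2}\\
I(Y_\cP;D_\cP)&\ge\kappa_\cP n-\theta\ell-\Delta.\label{a3}
\end{align}
\end{lemma}
\begin{proof}
If $\theta=1$, set the output of $y$ to zero. This does not affect $Z_*$ or $D$, and the terminal decodes $M$ from a function of $Z_*$, $D$ and the $n$ bits then sent on $f$. This gives (\ref{a1}).

If $\theta=0$, suppose that good messages $\mu,\mu'$ have the same $(Z_*,D)$. Send $\mu$ and replace $y_1$ by its value under $\mu'$. Alternatively, send $\mu'$ and replace $y_2$ by its value under $\mu$. The terminal receives the same signals in both cases, so $\mu=\mu'$. Again (\ref{a1}) follows.

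For (\ref{a2}), let $M'$ be a conditionally independent copy of $M$ given $Y$. Send $M$ and replace the output of $x$ by its value under $M'$. The pipes and checks then behave as in the error-free transmission of $M'$, so the outlets carry $D'=D(M')$. Decoding succeeds and $B$ supplies only $(1+\theta)n$ bits, so $H(M\mid D')\le(1+\theta)n$. As $M-Y-D'$ is a Markov chain and $(Y,D')$ has the law of $(Y,D)$,
\[
I(Y;D)\ge I(M;D')\ge H(M)-(1+\theta)n .
\]

For (\ref{a3}), take the copy given $Y_\cP$ instead. The pipes receive nothing from the checks, so their outlets carry $D_\cP(M')$. The other edges into $t$ supply $(\kappa_\cC+1+\theta)n$ bits, and the same argument applies.
\end{proof}

Next we measure the width of a pipe $p$. Let $G_p$ be the signal on its helper edge, which is a function of $Y_p$. Outlet $j$ is a function $\psi_j(z,G_p)$ of $G_p$ and the signal $z$ on link $j$. Define
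\[
S_{p,j}(g,d)=\{z:\psi_j(z,g)=d\}.
\]
The signal on link $j$ lies in $S_{p,j}(G_p,D_{p,j})$. Let $S_p$ be the smallest of these $L$ sets, with ties broken by index. Call the corresponding link the \emph{narrow link}, and let $V_p$ be its signal.

The set $S_p$ and the position of the narrow link are functions of $(Y_p,D_p)$. Given these, every signal leaving $u_{L+1}$ is a function of $V_p$. Put
\[
\xi_p=\log|S_p|-\ell,\quad \delta_p=Ln-H(D_p)\ge0,\quad \delta=\sum_{p\in\cP}\delta_p .
\]
The next lemma shows that if the outlets are nearly uniform, the pipe has width at most about $\ell$ bits on average. If this average is nearly attained, then the width rarely exceeds it.

\begin{lemma}\label{pipe}
$\E\xi_p\le\delta_p/L$. If $\E\xi_p\ge-\tau$ for some $\tau\ge0$, then $\E\xi_p^+\le\delta_p+2\sqrt{\delta_p+\tau}$.
\end{lemma}
\begin{proof}
For distributions $P$ and $\nu$, Pinsker's inequality gives
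\begin{equation}\label{pin}
\E_P\Big(\log\frac\nu P\Big)^+\le(\log e)\sum(\nu-P)^+\le\sqrt{\mathrm{KL}(P\|\nu)}.
\end{equation}
Let $P$ be the law of $(G_p,D_p)$, and let
\[
\nu(g,d_1,\dots,d_L)=2^{-(L+1)n}\prod_{j=1}^L|S_{p,j}(g,d_j)| .
\]
This is a probability distribution, because for fixed $g$ and $j$ the sets $S_{p,j}(g,d)$ partition the $2^n$ words. Since $P(G_p,D_p)\le P(D_p)$,
\[
L\xi_p\le\log\nu(G_p,D_p)+Ln\le\zeta_1+\zeta_2,
\]
where
\[
\zeta_1=\log\frac{\nu(G_p,D_p)}{P(G_p,D_p)},\qquad \zeta_2=\log\big(2^{Ln}P(D_p)\big).
\]
We have $\E\zeta_1=-\mathrm{KL}(P\|\nu)\le0$ and $\E\zeta_2=\delta_p$. This proves the first claim.

If $\E\xi_p\ge-\tau$, it follows that $\mathrm{KL}(P\|\nu)\le\delta_p+L\tau$. By (\ref{pin}), $\E\zeta_1^+\le\sqrt{\delta_p+L\tau}$. Applying (\ref{pin}) to the law of $D_p$ and the uniform distribution gives
\[
\E\zeta_2^+=\delta_p+\E(-\zeta_2)^+\le\delta_p+\sqrt{\delta_p}.
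\]
Add these bounds and divide by $L$.
\end{proof}

Let $U=(Y,D)$. We now show that the outlets of the pipes are nearly uniform, and that the side inputs and outlet of each check $c\ne*$ nearly determine its link.

\begin{lemma}\label{budget}
We have
\begin{gather}
\frac\delta2+\sum_{c\ne*}H(Z_c\mid W_c,D_c)\le2\Delta,\label{b1}\\
H(Z_*\mid U)\ge(k+1)\ell-2\Delta.\label{b2}
\end{gather}
In particular, $\Delta\ge0$ and $\delta\le4\Delta$.
\end{lemma}
\begin{proof}
Let $T=(Y_\cP,D_\cP,V_0,\dots,V_k)$. Every path from $o$ to a check passes through all links of one of the pipes $0,\dots,k$, and no check feeds a side input. Hence every $W_c$ is a function of $T$.

Since $H(Y_\cP)\le\kappa_\cP n$ and $H(D_\cP)\le\kappa_\cP n-\delta$, inequality (\ref{a3}) gives
\[
H(Y_\cP,D_\cP)\le\kappa_\cP n-\delta+\theta\ell+\Delta .
\]
By Lemma~\ref{pipe},
\[
H(V_0,\dots,V_k\mid Y_\cP,D_\cP)\le(k+1)\ell+\delta/L .
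\]
Using $(k+1+\theta)\ell=n-\theta\ell$ and $L\ge2$, we get
\[
H(T)\le(\kappa_\cP+1)n-\theta\ell+\Delta-\delta/2 .
\]
Subtracting this from (\ref{a1}) yields
\[
H(Z_*,D\mid T)\ge\kappa_\cC n-2\Delta+\delta/2 .
\]
On the other hand, $D_\cP$ is part of $T$, and each $D_c$ is a function of $(Z_c,W_c)$. In particular $D_*$ is a function of $(Z_*,T)$. Therefore
\begin{align*}
H(Z_*,D\mid T)&\le n+\sum_{c\ne*}H(D_c\mid W_c)\\
&\le\kappa_\cC n-\sum_{c\ne*}H(Z_c\mid W_c,D_c).
\end{align*}
This proves (\ref{b1}).

By (\ref{a2}), $H(U)\le\kappa n+\theta\ell+\Delta$. Subtracting this from (\ref{a1}) gives $H(Z_*\mid U)\ge n-2\theta\ell-2\Delta$, which is (\ref{b2}).
\end{proof}

The last observation says that, given $U$ and $V_0$, the narrow links almost form a solution of $\cI$. Write $V=(V_1,\dots,V_k)$. In what follows $Z_i,W_i$ and $Z_e,W_e$ refer to checks $i$ and $e$.

\begin{lemma}\label{almost}
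We have
\begin{align}
H(V\mid U,V_0)&\ge k\ell-4\Delta,\label{c1}\\
\sum_{i=1}^kH(V_i\mid W_i,U)&\le6\Delta,\label{c2}\\
\sum_{p\ne0}\E\xi_p^+&\le4\Delta+7(k+m)\sqrt\Delta.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
By Lemmas~\ref{pipe} and~\ref{budget}, every set $\mathcal Q$ of pipes satisfies
\begin{equation}\label{sum}
\sum_{p\in\mathcal Q}H(V_p\mid U)\le\sum_{p\in\mathcal Q}(\ell+\E\xi_p)\le|\mathcal Q|\ell+2\Delta .
\end{equation}
Given $U$, the signal $Z_i$ is a function of $V_i$ for $1\le i\le k$, and $Z_*$ is a function of $(V_0,Z_1,\dots,Z_k)$. Thus (\ref{b2}) gives
\begin{equation}\label{all}
H(V_0,V\mid U)\ge H(V_0,Z_1,\dots,Z_k\mid U)\ge(k+1)\ell-2\Delta .
\end{equation}
Subtracting $H(V_0\mid U)\le\ell+2\Delta$ proves (\ref{c1}).

By (\ref{sum}) and (\ref{all}),
\begin{align*}
\sum_{i=1}^kH(V_i\mid Z_i,U)&=\sum_{i=1}^k\big(H(V_i\mid U)-H(Z_i\mid U)\big)\\
&\le\sum_{i=0}^kH(V_i\mid U)-H(V_0,Z_1,\dots,Z_k\mid U)\\
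&\le4\Delta .
\end{align*}
Also $\sum_iH(Z_i\mid W_i,U)\le2\Delta$ by (\ref{b1}). Adding the two bounds proves (\ref{c2}).

For (\ref{c3}) we show that $\E\xi_p\ge-6\Delta$ for every $p$. If $p\in\{0,\dots,k\}$, apply (\ref{sum}) to the other $k$ of these pipes and compare with (\ref{all}). This gives $\E\xi_p\ge-4\Delta$.

Now let $p=e\in\cE$. Given $U$, the signal $Z_*$ is a function of $(Z_e,V)$, and $W_e$ is a function of $(V_e,V)$. Hence
\begin{align*}
(k+1)\ell-2\Delta&\le H(V_e,V\mid U)+H(Z_e\mid W_e,U)\\
&\le(\ell+\E\xi_e)+(k\ell+2\Delta)+2\Delta ,
\end{align*}
so $\E\xi_e\ge-6\Delta$. Lemma~\ref{pipe} with $\tau=6\Delta$ gives $\E\xi_p^+\le\delta_p+2\sqrt{10\Delta}$. Sum over the $k+m$ pipes $p\ne0$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{conv})]
We know that $\Delta\ge0$. Fix a value $\omega$ of $\Omega=(U,V_0)$, and let $P_\omega$ denote probability conditioned on $\Omega=\omega$. This fixes $Y$, the sets $S_p$, the narrow links, and the signals from pipe $0$. All $V_e$ and $W_i$ become functions of $V$.

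We build a random code of length $\ell$ for $\cI$ from the following independent choices.
\begin{itemize}
\item For each $p\ne0$, choose a uniformly random subset $S'_p\subseteq S_p$ of size $\min(|S_p|,2^\ell)$. Label its elements by distinct $\ell$-bit strings.
\item For each $i$ and each possible value $w$ of $W_i$, choose a guess $\pi_i(w)$ according to $P_\omega(V_i=\cdot\mid W_i=w)$.
\end{itemize}

Source $s_i$ reads its message as the label of a value of $V_i$. Each node of $\cN$ simulates the code for $\cI_c$ on three parts of the network: its incoming pipes from the narrow link onward, the node itself, and its outgoing pipes up to the narrow link. On edge $e$ it sends the label of the resulting value of $V_e$. Terminal $t_i$ computes $W_i$ and outputs the label of $\pi_i(W_i)$. Whenever a step is undefined, zeros are sent.

Take $v$ in the support of $V$ under $P_\omega$. Call $v$ \emph{successful} if its values $V_p$ lie in $S'_p$ for all $p\ne0$, and $\pi_i(W_i)=v_i$ for all $i$. This happens with probability
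\[
\rho(v)=\prod_{p\ne0}2^{-\xi_p^+}\prod_{i=1}^kP_\omega\big(V_i=v_i\mid W_i=W_i(v)\big).
\]
The labels of a successful $v$ form a message tuple of $\cI$ that is decoded correctly. Different successful values give different tuples. Therefore
\[
2^{k\ell}\sigma(\ell)\ge\sum_v\rho(v)=\E_{P_\omega}\frac{\rho(V)}{P_\omega(V)} .
\]
Take logarithms, apply Jensen's inequality, and average over $\omega$:
\[
k\ell+\log\sigma(\ell)\ge H(V\mid\Omega)-\sum_iH(V_i\mid W_i,\Omega)-\sum_{p\ne0}\E\xi_p^+ .
\]
Lemma~\ref{almost} completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorems~\ref{two} and~\ref{three})]
Suppose that unit rate is feasible in $\cI$. For any integer $r\ge2$, concatenate $r$ copies of a code with error probability at most $1/r^2$. This gives an $\ell\ge r$ with $\sigma(\ell)\ge1-1/r$. By Lemma~\ref{ach}, rate $R$ is feasible in $\cI_c$. If $\theta=0$ and $\sigma(\ell)=1$, the same lemma gives a zero-error code.

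Conversely, suppose that $K(\ell)\ge(1-\epsilon)2^{\ell R}$ for some $\ell$. Concatenating $L$ copies shows that $\Delta\le L\log\frac1{1-\epsilon}$ in Lemma~\ref{conv}. Hence $\sigma(\ell)$ tends to $1$ as $\epsilon\to0$, and $\sigma(\ell)=1$ if $\epsilon=0$.
\end{proof}

The two lemmas also control the capacity. For an \emph{index coding} instance, an encoder receives every message and broadcasts over a bottleneck to all terminals. Each terminal also has direct edges from some of the sources.

\begin{cor}\label{cap}
In both constructions,
\[
\frac{\eta(\cI)}{14L}\le R-\mathrm{Cap}(\cI_c)\le\frac{\eta(\cI)}L .
\]
If unit rate is asymptotically feasible in $\cI$, then $\mathrm{Cap}(\cI_c)=R$. For index coding instances the converse also holds.
\end{cor}
\begin{proof}
For the inequalities, divide the logarithmic forms of Lemmas~\ref{ach} and~\ref{conv} by $\ell$ and let $\ell\to\infty$.

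A code of length $\ell$, rate $1-\tau$ and error probability $\epsilon$ shows that $\sigma(\ell)\ge(1-\epsilon)2^{-\tau k\ell}$. So asymptotic feasibility implies $\eta(\cI)=0$.

For index coding, suppose that $\eta(\cI)=0$. We use a standard covering argument (cf.\ \cite{LE}). We may assume that the sources send their messages uncoded. A random choice shows that some $\lceil k\ell/\sigma(\ell)\rceil=2^{o(\ell)}$ translates of the set of correctly decoded tuples cover all tuples. The encoder shifts the message tuple into that set and broadcasts the index of the shift as well. The terminals shift their side information, decode, and shift back. This is a zero-error code for $\ell$-bit messages with length $\ell+o(\ell)$.
\end{proof}

\section{Optimality of the Number of Vulnerable Edges}
One may ask whether Theorem~\ref{two} holds with one vulnerable edge, or Theorem~\ref{three} with two. We show that in both cases the resulting problem is only a maximum flow computation.

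\begin{theorem}\label{opt}
Let $\cI_c$ have unit capacities, and let $\lambda$ be the maximum $s$--$t$ flow after all vulnerable edges are deleted. Suppose that either $|\mathcal A|\le1$, or $|\mathcal A|=2$ and $R$ is an integer. Then rate $R$ is feasible if and only if it is feasible with zero error, and this holds if and only if $R\le\lambda$. If $R>\lambda$, every code of rate $R$ has error probability at least $1/3$.
\end{theorem}
\begin{proof}
Routing around the vulnerable edges achieves rate $\lambda$ with zero error. For the converse, fix a cut of $\lambda$ edges in the network with $\mathcal A$ deleted. Call the outputs of these edges and of the edges in $\mathcal A$ the \emph{view}. The view determines all signals on the terminal's side of the cut. So different good messages never produce the same view. Put $q=2^n$.

If $|\mathcal A|\le1$, fix the output of the vulnerable edge, if any, to zero. There remain $q^\lambda$ views, so $K(n)\le q^\lambda$. When $R>\lambda$, the number $n(R-\lambda)$ is a positive integer, and at most half of the messages are good.

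If $|\mathcal A|=2$, each message admits $2q-1$ error patterns, counting the case of no error. The message and the outputs of the two vulnerable edges determine every signal in the network, including the inputs of those two edges. So they determine the error pattern, and the $2q-1$ patterns give distinct views. Hence
\[
K(n)\le\frac{q^{\lambda+2}}{2q-1}\le\frac23\,q^{\lambda+1}.
\]
When $R\ge\lambda+1$, at most two thirds of the messages are good.
\end{proof}

Theorem~\ref{opt} also determines how many vulnerable edges are needed for the unachievability phenomenon of \cite{HLK}.

\begin{cor}
The capacity of a unit-capacity network with at most one vulnerable edge is feasible. There is such a network with two vulnerable edges in which every code at capacity has error probability at least $1/3$.
\end{cor}
\begin{proof}
The first claim follows from the proof of Theorem~\ref{opt}. For the second, take the nodes $s,o',C,B$ of the selector for $\theta=1$ with the edges among them. Let $B$ be the terminal, and add a vulnerable edge $x:s\to B$. Then $\lambda=1$.

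Send one word on both $x$ and $y$. Let $f$ carry $n-1$ further message bits and one bit saying whether $y$ is correct. This achieves rate $2-1/n$. By the bound on $K(n)$ above, the capacity is $2$, and Theorem~\ref{opt} applies.
\end{proof}

Over arbitrary alphabets the threshold between two and three edges separates an easy problem from an undecidable one. We use the theorem of Li \cite{Li}: it is undecidable whether a given multiple-unicast network has a zero-error code over some finite alphabet of size at least two, with one symbol for each message and each edge.

\begin{cor}
Given $\cI_c$ and an integer $R$, ask whether for some $q\ge2$ there is a code with $q^R$ good messages in which every edge carries one $q$-ary symbol. This question is decidable in polynomial time for at most two vulnerable edges, and undecidable for three.
\end{cor}
\begin{proof}
The proof of Theorem~\ref{opt} holds for every $q\ge2$. The proofs of Lemmas~\ref{ach} and~\ref{conv} hold unchanged with slots in $\mathbb Z_Q$ and $\ell=\log Q$, for any integer $Q\ge2$. Take $\theta=0$. A solution of $\cI$ over $Q$ symbols gives a solution of $\cI_c$ over $Q^L$ symbols. A solution of $\cI_c$ over $q$ symbols gives one over $q^L$ symbols by concatenation, and hence a solution of $\cI$ over $q$ symbols. Now apply Li's theorem.
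\end{proof}

\section{Concluding Remarks}
In a unit-capacity network with one jammed edge, deciding feasibility becomes as hard as multiple-unicast as soon as two edges are vulnerable. At integer rates the threshold is three edges, in both the zero-error and the vanishing-error model.

Our results have three limitations. First, we do not settle zero-error feasibility at non-integer rates with two vulnerable edges, since the code of Lemma~\ref{ach} gives up one value of one slot to signal which edge to trust. Second, for general $\cI$, Corollary~\ref{cap} characterizes $\eta(\cI)=0$ rather than asymptotic feasibility. Whether these agree is a strong converse question, of the kind tied to edge removal in \cite{KK}, and we make no claim about it. Third, the error bound of Lemma~\ref{conv} involves a square root, whereas the reduction of \cite{HLK} loses only a factor $6k$. It would be interesting to know whether a linear bound is possible with two vulnerable edges of unit capacity.

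\end{document}
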